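\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Qdet}{Q_{\mathrm{det}}}
\newcommand{\Qran}{Q_{\mathrm{ran}}}
\DeclareMathOperator{\tr}{tr}
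\DeclareMathOperator{\conv}{co}
\newcommand{\cconv}{\overline{\mathrm{co}}^{\,*}}

\begin{document}

\title{Quantum communication under jamming\\ needs no shared randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a jammer chooses, at every use, which quantum channel from a known set is applied. Does a secret random key help the sender and receiver to transmit entanglement? For classical messages, a key can make the difference between zero and positive capacity. Ahlswede, Bjelakovi\'c, Boche and N\"otzel determined the key-assisted quantum capacity in finite dimensions, and conjectured that it is always achievable without a key. We prove this conjecture. Our result holds for an arbitrary set of channels between separable Hilbert spaces, which may also emit classical outcomes with no dominating measure, and we give a capacity formula in the same generality. The proof treats the transmission of one bit as a test between two weak-$*$ closed convex hulls, and separates the hulls with entanglement that the jammer cannot imitate. An example shows that the conclusion fails if the jammer can itself entangle different uses of the channel.
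\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\Hcal_A$ and $\Hcal_B$ be separable Hilbert spaces. An \emph{arbitrarily varying quantum channel} (AVQC) is a nonempty set $\Ncal=\{N_s\colon s\in S\}$ of channels (completely positive trace-preserving maps) from $\Hcal_A$ to $\Hcal_B$. Over $n$ uses, a jammer selects a sequence $s\in S^n$, and the channel $N_s=N_{s_1}\otimes\dots\otimes N_{s_n}$ is applied.

A \emph{code} of length $n$ and dimension $K$ consists of an encoding channel $E$ from $\C^K$ to $\Hcal_A^{\otimes n}$ and a decoding channel $D$ from $\Hcal_B^{\otimes n}$ to $\C^K$. Write $\Phi_K$ for the projection onto the standard maximally entangled vector in $\C^K\otimes\C^K$. The entanglement fidelity of a channel $\Lambda$ on $\C^K$ is
\[
F(\Lambda)=\tr\big[\Phi_K\,(\id\otimes\Lambda)(\Phi_K)\big].
\]
A \emph{random code} is a finite family of codes $(E_\lambda,D_\lambda)$ with probabilities $p_\lambda$. The \emph{key} $\lambda$ is known to the sender and the receiver, but not to the jammer, so the error of a random code is
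\[
\sup_{s\in S^n}\sum_\lambda p_\lambda\big(1-F(D_\lambda N_sE_\lambda)\big).
\]
A code with a single key is called \emph{deterministic}. Since $E$ can be any channel, the sender may still toss private coins. The capacity $\Qran(\Ncal)$ is the supremum of $\liminf_n n^{-1}\log K_n$ over sequences of random codes with vanishing error, and $\Qdet(\Ncal)$ is defined in the same way with deterministic codes. Logarithms are to base two. Our question is whether the obvious inequality $\Qdet\le\Qran$ can ever be strict.

The known answer is a dichotomy. Let $I_c(\omega)=H(\omega_B)-H(\omega_{RB})$ denote the coherent information of a finite-dimensional state $\omega$ on systems $R$ and $B$.

\begin{theorem}[\citealp{ABBN}]\label{T:ABBN}
If $\Hcal_A$ and $\Hcal_B$ are finite-dimensional, then
\begin{equation}\label{eq:ABBN}
\Qran(\Ncal)=\lim_{n\to\infty}\frac1n\max_{\psi}\inf_{N\in\conv(\Ncal)}I_c\big((\id\otimes N^{\otimes n})(\psi)\big),
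\end{equation}
where $\psi$ ranges over the pure states of a reference system and $n$ inputs. Moreover, either the deterministic capacity of $\Ncal$ for classical messages is zero, or $\Qdet(\Ncal)=\Qran(\Ncal)$.
\end{theorem}

(That paper allows any probability distribution on the codes. This gives the same capacity: the functions $s\mapsto F(DN_sE)$ lie in a finite-dimensional space, where the mean of a random vector is a finite convex combination of its values.)

Theorem~\ref{T:ABBN} leaves open the possibility that \eqref{eq:ABBN} is positive while nothing at all can be sent without a key. \citet{ABBN} conjectured that this never happens, so that $\Qdet=\Qran$ for every AVQC. The corresponding statement for classical messages is false, both for classical channels \citep{BBT,CN} and for AVQCs \citep{BN}. The last of these papers returned to the conjecture without resolving it, and as far as we know it has remained open. The next example shows why one might expect it to be false.

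\begin{example}\label{ex:swap}
Let $\Hcal_A=\C^q\otimes\C^2$ with $q\ge3$, let $S$ be the set of all states on $\Hcal_A$, and put
\[
N_\sigma(\rho)=\tfrac12(\rho\otimes\sigma+\sigma\otimes\rho).
\]
The receiver gets the systems of the sender and the jammer in random order. With a uniform key $\lambda\in\{1,\dots,q\}$, the sender can attach the tag $|\lambda\rangle$ to a qubit. The receiver measures both tags and keeps the qubit whose tag is $\lambda$, declaring an erasure if both are. For every $\sigma$ this produces an erasure channel with erasure probability $1/q$, so $\Qran\ge1-2/q>0$ \citep{BDS}. Without a key, the identity $N_\sigma(\rho)=N_\rho(\sigma)$ says that in any single use the jammer can impersonate the sender perfectly.
\end{example}

What the jammer cannot imitate is entanglement \emph{between} uses. To exploit this, we view the transmission of one bit as a composite testing problem, like those studied by \citet{LRR}. They showed that two arbitrary sets of probability measures admit a nontrivial test exactly when their convex hulls have disjoint weak-$*$ closures among the finitely additive measures. These closures are always compact, which makes a minimax theorem available with no assumptions on the sets.

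Their method lets us give a capacity formula with no assumptions on $\Ncal$, and even enlarge the model. From now on, each channel may also emit a classical outcome in an arbitrary measurable space $Y$. That is, $N_s$ is an instrument, and the decoder may depend on the outcomes. Ordinary channels are the case where $Y$ is a single point. The central object is
\[
\Kcal_n=\cconv\{N_s\colon s\in S^n\},
\]
the weak-$*$ closed convex hull of the jammer's strategies. Its elements may send an input to a state that is only finitely additive. For $N\in\Kcal_n$ and an encoder $E$, we write $I(N,E)$ for the coherent information of $NE$ with a maximally entangled input, extended to such states by duality. Precise definitions are given in Section~\ref{sec:proofs}. Here is our main result.

\begin{theorem}\label{T:main}
For every AVQC $\Ncal$,
\begin{equation}\label{eq:main}
\Qdet(\Ncal)=\Qran(\Ncal)=\sup_{n,\,E}\ \frac1n\min_{N\in\Kcal_n}I(N,E),
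\end{equation}
where $E$ ranges over the encoders of length $n$ and any finite dimension. In particular, in the setting of Theorem~\ref{T:ABBN}, the deterministic capacity is always given by \eqref{eq:ABBN}.
\end{theorem}

Like \eqref{eq:ABBN}, and like the quantum capacity of a single channel, the formula involves arbitrarily many uses. The closure in it cannot be omitted, as we see by adapting an example of testing that is discussed by \citet{LRR}.

\begin{example}\label{ex:closure}
Let $\Hcal_A=\Hcal_B=\C^2$ and $Y=S=[0,1]$. With probability $1/2$, the channel $N_s$ leaves the qubit alone and emits $y=s$. Otherwise it applies a phase flip and emits a uniformly distributed $y$. Every element of $\conv\{N_s\colon s\in S^n\}$ can be corrected perfectly, by undoing a flip whenever the outcome is not one of the finitely many values that the jammer uses. Without the closure, the right-hand side of \eqref{eq:main} would thus equal one.

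However, $\Kcal_n$ contains the Lebesgue average $\int N_s\,ds$, since no continuous linear functional separates an average from the points being averaged. This channel dephases every qubit completely and emits outcomes that are independent of the flips. It is entanglement breaking, so both capacities are zero.
\end{example}

The first equality in \eqref{eq:main} rests on a description of the channels that a jammer can shut down completely. A \emph{test} is an observable $T$ of the receiver with $0\le T\le\one$, and $N(\rho)(T)$ denotes its expectation in the output state $N(\rho)$. We say that $\Ncal$ \emph{carries a bit} if, for some $n$, there are input states $\omega,\rho$ on $\Hcal_A^{\otimes n}$ and a test $T$ such that
\begin{equation}\label{eq:bit}
\sup_{s\in S^n}N_s(\omega)(T)<\inf_{s\in S^n}N_s(\rho)(T).
\end{equation}
By Hoeffding's inequality, repeating such a signal transmits a bit with exponentially small error, whatever the jammer does. Write $\Kcal_n(\omega)=\{N(\omega)\colon N\in\Kcal_n\}$.

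\begin{theorem}\label{T:bit}
For every AVQC $\Ncal$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Ncal$ does not carry a bit.
\item For all $n$ and all inputs $\omega,\rho$, the sets $\Kcal_n(\omega)$ and $\Kcal_n(\rho)$ intersect.
\item For all $n$ and every input $\omega$, there is a single $N\in\Kcal_n$ such that $N(\rho)\in\Kcal_n(\omega)$ for all inputs $\rho$.
\end{enumerate}
\end{theorem}

The order of the quantifiers in (c) is what matters. Since $N$ does not depend on the input, a key offers no protection against it. If $\omega$ is a product state, then so is every $N_s(\omega)$, and (c) produces a jamming strategy that destroys all entanglement between the uses. But a random code can deliver the two halves of a Bell pair in two consecutive blocks. So an AVQC with $\Qran>0$ carries a bit, and the sender can use such bits to transmit a short key.

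Several ingredients have a long history. For finite classical channels, a criterion like (b) is due to \citet{KW}, and \citet{ABBN} give a version for finite AVQCs. They also characterize zero classical capacity by a symmetrizability condition, following \citet{CN} and \citet{AB}. In the finite case, that condition gives another route to (c). Shortening a key by sampling and sending it as a prefix is the elimination technique of \citet{Ahlswede}. Channels whose outputs are always separable were studied by \citet{MZ} and \citet{MRW}. The new step toward the conjecture is to show that a jammer who blocks every bit must have such a channel at its disposal.

The formula in \eqref{eq:main} needs a separate argument, because the proof of \eqref{eq:ABBN} has error terms that grow with the dimensions. Classical channels with general alphabets were treated by \citet{Csiszar}. The construction of random codes by a minimax theorem goes back to \citet{BBT}, and \citet{CYB} used it against jammers with infinite-dimensional quantum inputs. We combine it with a coding lemma that is uniform in the output dimension. That lemma passes from an entropy bound to a test that works over a convex family. In this respect it resembles the generalized quantum Stein lemma \citep{HY,Lami,Gao}, although we do not use that result.

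Section~\ref{sec:proofs} constructs the closures and proves Theorems~\ref{T:bit} and~\ref{T:main}. Section~\ref{sec:entangling} shows that the first equality in \eqref{eq:main} fails against a jammer with entangled inputs. Appendix~\ref{app:coding} proves the coding lemma, which is needed only for the second equality.

\section{Weak-\texorpdfstring{$*$}{*} closures and main proofs}\label{sec:proofs}

We write $B(\Hcal)$ for the bounded operators on $\Hcal$ and $M_d$ for the $d\times d$ matrices. The observables of the receiver after $n$ uses form the C$^*$-algebra $\Bcal_n$ of uniform limits of simple measurable functions $Y^n\to B(\Hcal_B^{\otimes n})$. A decoder is specified by a unital completely positive map $D^*\colon M_K\to\Bcal_n$. If $Y$ is a point, this is just a channel from $\Hcal_B^{\otimes n}$ to $\C^K$. If $\Hcal_B$ is finite-dimensional, it is an arbitrary measurable family of such channels, indexed by $Y^n$.

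A \emph{state} on $\Bcal_n$ is a positive linear functional with value one at $\one$. When $\Hcal_B=\C$, these are the finitely additive probability measures on $Y^n$. The states form a weak-$*$ compact convex set. Inputs will always be density operators.

\begin{definition}
A \emph{generalized channel} $N$ of length $n$ is specified by a unital completely positive map $N^*\colon\Bcal_n\to B(\Hcal_A^{\otimes n})$. It sends an input $\rho$ to the state $N(\rho)\colon X\mapsto\tr[\rho N^*(X)]$. The \emph{weak-$*$ topology} on generalized channels is the weakest one that makes all the maps $N\mapsto N(\rho)(X)$ continuous. The set $\Kcal_n$ is the closure of $\conv\{N_s\colon s\in S^n\}$ in this topology.
\end{definition}

The generalized channels form a closed subset of a product of weak-$*$ compact balls, one for each $X\in\Bcal_n$. Hence $\Kcal_n$ is compact. Its continuous affine image $\Kcal_n(\rho)$ is therefore the weak-$*$ closed convex hull of $\{N_s(\rho)\colon s\in S^n\}$. For any code and any $N\in\Kcal_n$, the composition $DNE$ is an ordinary channel on $\C^K$, and $F(DNE)$ is affine and continuous in $N$.

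We use the minimax theorem of \citet{Fan} in the following form.

\begin{theorem}\label{T:Fan}
Let $U$ be a nonempty compact convex subset of a Hausdorff topological vector space, and let $V$ be a nonempty convex set. If $f\colon U\times V\to\mathbb R$ is affine in each variable and continuous in the first, then $\min_{u}\sup_{v}f(u,v)=\sup_v\min_uf(u,v)$.
\end{theorem}

The next lemma is the testability criterion of \citet{LRR}, with their proof, transferred to $\Bcal_n$.

\begin{lemma}\label{L:test}
Let $\Pcal,\Qcal$ be nonempty sets of states on $\Bcal_n$. There is a test $T$ with $\sup_{\mu\in\Pcal}\mu(T)<\inf_{\nu\in\Qcal}\nu(T)$ if and only if $\cconv(\Pcal)$ and $\cconv(\Qcal)$ are disjoint.
\end{lemma}

\begin{proof}
By linearity, continuity and Theorem~\ref{T:Fan},
\[
\sup_T\inf_{\mu\in\Pcal,\,\nu\in\Qcal}\big(\nu(T)-\mu(T)\big)
=\min_{\mu\in\cconv(\Pcal),\ \nu\in\cconv(\Qcal)}\ \sup_T\big(\nu(T)-\mu(T)\big).
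\]
The tests span $\Bcal_n$, and $\one-T$ is a test whenever $T$ is. So the last supremum is zero if $\mu=\nu$ and positive otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:bit}]
Lemma~\ref{L:test} shows that (a) and (b) are equivalent, and (c) implies (b) because $N(\rho)\in\Kcal_n(\rho)$. We now suppose that (c) fails for some $n$ and $\omega$, and construct a signal.

For a test $T$, let $\alpha(T)=\sup_sN_s(\omega)(T)$. For every $N\in\Kcal_n$ there is an input $\rho$ with $N(\rho)\notin\Kcal_n(\omega)$. Lemma~\ref{L:test} then gives a test $T$ with $N(\rho)(T)>\alpha(T)$. For fixed $\rho$ and $T$, this is an open condition on $N$. By compactness, finitely many pairs $(\rho_l,T_l)$, $l=1,\dots,L$, suffice for all of $\Kcal_n$. The functions $g_l(N)=N(\rho_l)(T_l)-\alpha(T_l)$ are affine and continuous, so there is a $\gamma>0$ such that
\begin{equation}\label{eq:gamma}
\max_{l}g_l(N)\ge\gamma\qquad\text{for all }N\in\Kcal_n.
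\end{equation}

Use $m$ blocks of length $n$, with the two inputs
\[
\omega^{\otimes m}\qquad\text{and}\qquad\bar\rho=\frac1L\sum_{l=1}^L\rho_l^{\otimes m}.
\]
In block $j$, the receiver draws an independent uniform index $l_j$ and measures $T_{l_j}$, with result $x_j\in\{0,1\}$. The receiver then computes
\[
Z_l=\frac1m\sum_{j=1}^m\one_{\{l_j=l\}}\big(x_j-\alpha(T_l)\big),\qquad l=1,\dots,L,
\]
and decides for $\bar\rho$ if some $Z_l$ is at least $\gamma/(2L)$. This procedure defines a test in $\Bcal_{nm}$.

Fix jamming sequences $s^1,\dots,s^m\in S^n$ for the blocks, and put $\beta_m=\exp(-m\gamma^2/(2L^2))$. For an input that is a product across the blocks, the summands of $Z_l$ are independent and take values in an interval of length one. Under $\omega^{\otimes m}$ they have nonpositive means. By Hoeffding's inequality, the receiver then decides for $\bar\rho$ with probability at most $L\beta_m$.

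Next, the average $\bar N=m^{-1}\sum_jN_{s^j}$ lies in $\Kcal_n$, so \eqref{eq:gamma} gives an index $l$ with $g_l(\bar N)\ge\gamma$. Under $\rho_l^{\otimes m}$, the mean of $Z_l$ is $g_l(\bar N)/L\ge\gamma/L$. Under $\bar\rho$, the receiver therefore decides for $\bar\rho$ with probability at least $(1-\beta_m)/L$. Neither bound depends on the jamming sequences, and the second exceeds the first for large $m$. Thus \eqref{eq:bit} holds at length $nm$.
\end{proof}

We can now show that a single good random code is enough to carry a bit.

\begin{proposition}\label{P:Bell}
If $\Ncal$ has a random code of dimension $K\ge2$ and error $\varepsilon<1/16$, then $\Ncal$ carries a bit.
\end{proposition}

\begin{proof}
Let $n$ be the length of the code. For each pair of keys, define an input and a test of length $2n$ by
\[
\rho_{\lambda\lambda'}=(E_\lambda\otimes E_{\lambda'})(\Phi_K),\qquad
T_{\lambda\lambda'}=(D_\lambda^*\otimes D_{\lambda'}^*)(\Phi_K).
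\]
For $s\in S^n$, the channel $\Lambda_s=\sum_\lambda p_\lambda D_\lambda N_sE_\lambda$ has fidelity at least $1-\varepsilon$. Applying it to either half of $\Phi_K$ therefore moves $\Phi_K$ by at most $\sqrt\varepsilon$ in the trace distance $\frac12\|\cdot\|_1$. By contractivity and the triangle inequality, $(\Lambda_s\otimes\Lambda_{s'})(\Phi_K)$ is within $2\sqrt\varepsilon$ of $\Phi_K$. Consequently,
\begin{equation}\label{eq:entangled}
\sum_{\lambda,\lambda'}p_\lambda p_{\lambda'}\,N(\rho_{\lambda\lambda'})(T_{\lambda\lambda'})\ge1-2\sqrt\varepsilon>\frac12
\end{equation}
for every $N=N_s\otimes N_{s'}$. By linearity and continuity, this extends to all $N\in\Kcal_{2n}$.

Let $\omega$ be any input that is a product across the two blocks. Its image under $D_\lambda N_s\otimes D_{\lambda'}N_{s'}$ is a product state $\sigma\otimes\sigma'$, and $\tr[\Phi_K(\sigma\otimes\sigma')]\le1/K$. Using linearity and continuity again, we get
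\[
\mu(T_{\lambda\lambda'})\le\frac12\qquad\text{for all }\mu\in\Kcal_{2n}(\omega)\text{ and all }\lambda,\lambda'.
\]
By \eqref{eq:entangled}, every $N\in\Kcal_{2n}$ thus sends some $\rho_{\lambda\lambda'}$ outside $\Kcal_{2n}(\omega)$. Condition (c) of Theorem~\ref{T:bit} fails, so $\Ncal$ carries a bit.
\end{proof}

The next step is to eliminate the key. The usual union bound over jamming sequences is unavailable, since $\Ncal$ need not be totally bounded. We recover it by fixing an inner code, which reduces each block to a finite-dimensional channel. As outer codes we use those of \citet{CS}. For small $\delta>0$ and large $\ell$, these encode $\ell(1-2h(2\delta)-o(1))$ qubits into $\ell$ qubits and correct arbitrary errors on any $\lfloor\delta\ell\rfloor$ of them. Here $h$ is the binary entropy.

\begin{proposition}\label{P:elim}
If $\Ncal$ carries a bit, then $\Qdet(\Ncal)=\Qran(\Ncal)$.
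\end{proposition}

\begin{proof}
We may assume that $\Qran>0$. Fix $0<r<\Qran$ and a small $\varepsilon>0$. For any sufficiently large $n$, there is a random code of length $n$, dimension $K\ge2^{nr}$ and error at most $\varepsilon$.

Add to the key a uniformly chosen Weyl (generalized Pauli) operator on $\C^K$, to be applied before encoding and undone after decoding. The key-averaged channel becomes a mixture of Weyl conjugations, in which the weight of the identity equals the entanglement fidelity. Then restrict the code to a subspace of dimension $2^k$, where $k=\lfloor\log K\rfloor$, following each decoder by a channel into this subspace that fixes its states. The resulting inner code has finitely many keys and satisfies
\[
\sum_\lambda p_\lambda D_\lambda N_sE_\lambda=(1-\varepsilon)\,\id+\varepsilon\,\Gamma_s,\qquad s\in S^n,
\]
for some channels $\Gamma_s$ on $k$ qubits.

Use the inner code on $m$ blocks with independent keys. On the $mk$ qubits, use an outer code with $\delta=2\varepsilon$. After averaging over the keys, the blocks are corrupted independently with probability $\varepsilon$, and the outer code succeeds if at most $2\varepsilon m$ of them are corrupted. The concatenated random code thus has error at most $\exp(-2m\varepsilon^2)$.

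For each fixed key, the fidelity of this code depends on the jamming sequence $s\in S^n$ of a block only through the tuple $\theta(s)=(D_\lambda N_sE_\lambda)_\lambda$. These tuples form a bounded subset of a finite-dimensional space that does not depend on $m$. So there are a constant $a$ and sets $S_m\subset S^n$ with $|S_m|\le m^a$ for $m\ge2$, such that every $\theta(s)$ is within $m^{-2}$ of some $\theta(s')$ with $s'\in S_m$, in the diamond norm in each coordinate. Making this replacement in all $m$ blocks changes each fidelity by at most $1/m$.

Draw $m^3$ independent keys for the concatenated code. For a fixed element of $S_m^m$, the probability that the average error over these keys exceeds its mean by $m^{-1/2}$ is at most $\exp(-2m^2)$. Since $m^{am}\exp(-2m^2)\to0$, for large $m$ there is a list of $m^3$ keys whose average error is at most
\[
\exp(-2m\varepsilon^2)+m^{-1/2}+m^{-1}
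\]
against every jamming sequence in $S^{nm}$.

The deterministic code works as follows. The encoder chooses a key from the list uniformly. It sends the $\lceil3\log m\rceil$ bits of its index, each by $\lceil\sqrt m\rceil$ repetitions of the signal in \eqref{eq:bit}, and then encodes with that key. The decoder estimates the index and decodes accordingly. The prefix takes $o(m)$ uses, and it is decoded correctly with probability tending to one, uniformly over the index and the jamming sequence. Given the index and the jamming sequence, the outputs of the prefix and of the remaining uses are in a product state. So the total error tends to zero.

After padding to cover all lengths, we obtain $\Qdet\ge(k/n)(1-2h(4\varepsilon))$, where $k\ge nr-1$. Now let $n\to\infty$, then $\varepsilon\to0$, and finally $r\uparrow\Qran$.
\end{proof}

It remains to treat the capacity formula. In finite dimensions, $I_c$ is convex and continuous, so it is the supremum of its affine minorants. We use this description to extend it.

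\begin{definition}\label{D:I}
Let $\Hcal$ be a Hilbert space. A bounded self-adjoint operator $G$ on $\C^d\otimes\Hcal$ is a \emph{witness} if $\tr[\omega G]\le I_c(\omega)$ for every finite-dimensional subspace $\Hcal_0\subset\Hcal$ and every density operator $\omega$ on $\C^d\otimes\Hcal_0$. An element $G\in M_d\otimes\Bcal_n$ is a witness if $G(y)$ is one for each $y\in Y^n$. For an encoder $E$ of dimension $d$ and $N\in\Kcal_n$, let $\tau_{N,E}$ be the state $X\mapsto\tr[\Phi_d\,(\id\otimes E^*N^*)(X)]$ on $M_d\otimes\Bcal_n$, and put
\[
I(N,E)=\sup\{\tau_{N,E}(G)\colon G\text{ is a witness}\}.
\]
\end{definition}

The function $I(\cdot,E)$ is lower semicontinuous, so the minimum in \eqref{eq:main} is attained. Call $(\id\otimes\Lambda)(\Phi_d)$ the \emph{Choi state} of a channel $\Lambda$ with input $\C^d$. The following lemma is proved in Appendix~\ref{app:coding}. Its point is that $m_0$ does not depend on $\Hcal$.

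\begin{lemma}\label{L:coding}
Given $d$ and $M,\delta,\varepsilon>0$, there is an $m_0$ such that the following holds for all $m\ge m_0$. Let $\Hcal$ be finite-dimensional, let $G$ be a witness on $\C^d\otimes\Hcal$ with $\|G\|\le M$, and let $c>4\delta$. Let $\Lambda$ be a convex combination of $m$-fold tensor products of channels from $\C^d$ to $\Hcal$, each of whose Choi states gives $G$ an expectation of at least $c$. Then there is a code $(E,D)$ of dimension $\lfloor2^{m(c-4\delta)}\rfloor$ with $F(D\Lambda E)\ge1-\varepsilon$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:main}]
If $\Qran=0$, then $\Qdet=0$. Otherwise $\Ncal$ carries a bit by Proposition~\ref{P:Bell}, and Proposition~\ref{P:elim} gives $\Qdet=\Qran$. This proves the first equality. Let $J$ denote the last expression in \eqref{eq:main}.

We first show that $\Qdet\le J$. For a state $\omega$ on $\C^K\otimes\C^K$, the quantity $I_c(\omega)$ is the relative entropy of $\omega$ with respect to $\one\otimes\omega_B$. Apply the data processing inequality to the measurement $\{\Phi_K,\one-\Phi_K\}$. With $f=\tr[\omega\Phi_K]$, this gives
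\[
I_c(\omega)\ge f\log(fK)+(1-f)\log\frac{1-f}{K}\ge(2f-1)\log K-1.
\]
So $G_0=(2\Phi_K-\one)\log K-\one$ is a witness. By data processing for $I_c$, so is $(\id\otimes D^*)(G_0)$ for any decoder $D$. A deterministic code with error $\varepsilon$ has $F(DNE)\ge1-\varepsilon$ for all $N\in\Kcal_n$, and hence $I(N,E)\ge(1-2\varepsilon)\log K-1$. It follows that $\Qdet\le J$.

To show that $J\le\Qran$, we may assume that $J>0$. Fix $n$, an encoder $E$ of dimension $d$, and $0<c<\min_NI(N,E)$. The witnesses form a convex set and $\Kcal_n$ is compact. Theorem~\ref{T:Fan} therefore provides a \emph{single} witness $G$ with
\[
\min_{N\in\Kcal_n}\tau_{N,E}(G)>c.
\]
Since $G$ is a uniform limit of simple functions, we may replace it by one of its own values on each cell of a suitable finite measurable partition $\pi$ of $Y^n$, and keep the strict inequality.

Let $\Hcal=\C^\pi\otimes\Hcal_B^{\otimes n}$. For $s\in S^n$, let $\Lambda_s$ be the ordinary channel from $\C^d$ to $\Hcal$ that applies $N_sE$ and records the cell of the outcome. We regard $G$ as a block-diagonal operator on $\C^d\otimes\Hcal$. It is still a witness, because measuring the cell cannot increase $I_c$, and $I_c$ of the measured state is the average of its values on the cells. Every Choi state of a channel $\Lambda_s$ gives $G$ an expectation greater than $c$.

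Fix $\delta\in(0,c/4)$ and $\varepsilon>0$. Take $m\ge m_0$ as in Lemma~\ref{L:coding} with $M=\|G\|$, and put $K=\lfloor2^{m(c-4\delta)}\rfloor$. Let $V$ be the convex hull of the $m$-fold products of the $\Lambda_s$. A given $\Lambda\in V$ involves only finitely many of the $\Lambda_s$. Follow each of them by the channel
\[
X\mapsto\Pi X\Pi+\tr[(\one-\Pi)X]\,|e\rangle\langle e|,
\]
where $\Pi$ is a finite-rank projection whose range contains a fixed unit vector $e$. As $\Pi\uparrow\one$, the Choi states converge in trace norm, so the expectations of $G$ eventually exceed $c$. We can then apply Lemma~\ref{L:coding} to the compression of $G$, and make the truncation part of the decoder. Thus every $\Lambda\in V$ has a code of dimension $K$ and fidelity at least $1-\varepsilon$.

Choose a finite $\varepsilon$-net $\{E_\lambda\}$, in the diamond norm, of the channels from $\C^K$ to $(\C^d)^{\otimes m}$. Let $U$ be the set of tuples of completely positive maps $\Psi_\lambda\colon M_K\to B(\Hcal^{\otimes m})$ such that $\Psi_\lambda(\one)=p_\lambda\one$ for some probability vector $p$. This set is convex and weak-$*$ compact. Writing $\Psi_\lambda=p_\lambda D_\lambda^*$, we see that
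\[
f(\Psi,\Lambda)=\sum_\lambda\tr\big[(\id\otimes\Lambda E_\lambda)(\Phi_K)\,(\id\otimes\Psi_\lambda)(\Phi_K)\big]=\sum_\lambda p_\lambda F(D_\lambda\Lambda E_\lambda).
\]
This function is affine in each variable and continuous in $\Psi$, and we have shown that $\max_\Psi f(\Psi,\Lambda)\ge1-2\varepsilon$ for all $\Lambda\in V$. Theorem~\ref{T:Fan}, applied to $-f$, gives one $\Psi$ that achieves this for all $\Lambda\in V$. Together with $E^{\otimes m}$ and the recording of cells, it defines a random code for $\Ncal$ of length $nm$, dimension $K$ and error at most $2\varepsilon$.

Since $\varepsilon$ is arbitrary and $m$ is any large integer, we conclude that $\Qran\ge(c-4\delta)/n$. Letting $\delta\to0$ and optimizing over $c$, $E$ and $n$ gives $\Qran\ge J$.
\end{proof}

\section{The case of an entangling jammer}\label{sec:entangling}

In the fully quantum model of \citet{BDNW}, the jammer controls a second input of a fixed channel, and may supply any joint state to the $n$ copies of that input. Codes and capacities are defined as before, with the worst case taken over these joint states. A dichotomy like the one in Theorem~\ref{T:ABBN} holds in this model. However, a product input of the sender no longer forces a product output, so the proof of Proposition~\ref{P:Bell} breaks down. The channel of Example~\ref{ex:swap} shows that the conclusion breaks down as well.

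\begin{proposition}
Let $q\ge3$, and consider the channel that delivers the sender's system $\C^q\otimes\C^2$ and an identical system of the jammer in uniformly random order.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If the jammer is restricted to product states and their mixtures, then $\Qdet=\Qran\ge1-2/q$.
\item If the jammer may use entangled states, then $\Qran\ge1-2/q$ but $\Qdet=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) follows from Example~\ref{ex:swap} and Theorem~\ref{T:main}.

For (ii), use the tags of Example~\ref{ex:swap} with an independent key in each use. Measuring the jammer's tags produces a sequence that is independent of the keys and of the sender's qubits, whatever the jammer's state. The erasures are therefore independent with probability $1/q$, and $\Qran\ge1-2/q$ as before.

Now let $(E,D)$ be a deterministic code of dimension $K\ge2$, and let $R$ be the sender's reference system. The jammer prepares its own copy of $(\id\otimes E)(\Phi_K)$, keeps the reference system $R'$, and sends the rest. On the joint input, exchanging $R$ with $R'$ has the same effect as exchanging the two channel inputs in every use. The channel is invariant under the latter exchange. So the state of $R$, $R'$ and the decoder's output $B$ is symmetric in $R$ and $R'$, and its fidelity $F$ satisfies
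\[
2F\le\big\|\Phi_K^{RB}+\Phi_K^{R'B}\big\|=1+\frac1K.
\]
The equality holds because the product of the two projections has norm $1/K$. Hence every such code has error at least $1/4$.
\end{proof}

Part (i) also shows that a jammer who can impersonate the sender in a single use need not be able to do so over a block. In particular, the conditions of Theorem~\ref{T:bit} cannot be checked at $n=1$ alone.

\appendix

\section{Proof of Lemma~\ref{L:coding}}\label{app:coding}

All spaces in this appendix are finite-dimensional. Let $\tau$ be the Choi state of $\Lambda$, on the systems $R=R_1\cdots R_m$ and $B=B_1\cdots B_m$. Put $r=c-3\delta$. Note that $c\le M$, and that $c\le\log d$ because $G$ is a witness. We first find a test that separates $\tau$ from all operators of the form $\one_R\otimes\sigma_B$, and then turn it into a code.

\begin{lemma}\label{L:filter}
Let $\eta\in(0,1)$. If $m$ is large enough in terms of $d,M,\delta,\eta$, there is an operator $0\le T\le\one$ such that $\tr[\tau T]\ge1-\eta$ and $\tr[T(\one_R\otimes\sigma)]\le2^{-mr}$ for every state $\sigma$ on $B$.
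\end{lemma}

\begin{proof}
By Theorem~\ref{T:Fan}, applied to $\tr[T(\tau-2^{mr}\one\otimes\sigma)]$, it suffices to show that $\tr(\tau-2^{mr}\one\otimes\sigma)_+\ge1-\eta$ for each $\sigma$. Suppose that this fails for some $\sigma$. Write $X=2^{mr}\one\otimes\sigma$ and $\Delta=(\tau-X)_+$, so that $\tau\le X+\Delta$ and $\tr\Delta<1-\eta$. We will construct a state that contradicts the witness inequality.

Let $G_i$ denote $G$ acting on $R_iB_i$, let $A=m^{-1}\sum_iG_i$, and let $P$ be the spectral projection of $A$ for $[c-\delta,\infty)$. Chebyshev's inequality, applied to each product state in the mixture $\tau$, gives
\begin{equation}\label{eq:cheb}
\tr[\tau(\one-P)]\le\frac{M^2}{m\delta^2}\le\frac{\eta^2}{4}
\end{equation}
for large $m$.

Following \citet{DR}, set $V=X^{1/2}(X+\Delta)^{-1/2}$, with the inverse taken on the support, and $\omega=V\tau V^\dagger$. Then $V$ is a contraction, $\tr\omega\le1$, and $\omega\le X$. With $\bar V=(V+V^\dagger)/2\le\one$, we have
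\[
\tr[(\one-\bar V)\tau]\le\tr[(\one-\bar V)(X+\Delta)]=\tr[X+\Delta]-\tr[X^{1/2}(X+\Delta)^{1/2}]\le\tr\Delta,
\]
where the last step uses operator monotonicity of the square root. By the Cauchy--Schwarz inequality,
\[
\eta\le|\tr[V\tau]|\le|\tr[PV\tau]|+|\tr[(\one-P)V\tau]|\le\sqrt{\tr[P\omega]}+\sqrt{\tr[\tau(\one-P)]}.
\]
Together with \eqref{eq:cheb}, this yields $\tr[P\omega]\ge\eta^2/4$.

We now amplify this overlap with a polynomial of bounded degree in $A$. For an integer $k\ge1$, let
\[
W=\Big(\frac{A+2M\one}{3M}\Big)^k,\qquad\omega'=\frac{W\omega W}{\tr[W\omega W]}.
\]
Since $W\ge3^{-k}\one$, the denominator is at least $9^{-k}\eta^2/4$. Under $\omega'$, the probability that $A<c-3\delta/2$ is at most
\[
\frac4{\eta^2}\Big(\frac{c-3\delta/2+2M}{c-\delta+2M}\Big)^{2k}\le\frac4{\eta^2}\Big(1-\frac\delta{6M}\Big)^{2k}.
\]
Fix $k$, depending only on $M,\delta,\eta$, so that this is at most $\delta/(4M)$. Then $\tr[\omega'A]\ge c-2\delta$. Strong subadditivity gives $H(R|B)\le\sum_iH(R_i|B_i)$, so the witness inequality implies
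\begin{equation}\label{eq:lower}
I_c(\omega')\ge\sum_{i=1}^mI_c(\omega'_{R_iB_i})\ge m\tr[\omega'A]\ge m(c-2\delta).
\end{equation}

For an upper bound, expand the power that defines $W$. This expresses $W$ as an average of contractions $C$, each acting on at most $k$ of the pairs $R_iB_i$. Since $X\ge0$, the operator $WXW$ is at most the average of the operators $CXC^\dagger$. If $C$ acts on the pairs indexed by a set $J$, then $C(\one_R\otimes\sigma)C^\dagger$ is the tensor product of the identity on the other reference systems and an operator $Z\ge0$ on $R_JB$, with $\tr Z\le d^k$. Every positive operator on $R_JB$ satisfies
\[
Z\le d^{|J|}\,\one_{R_J}\otimes\tr_{R_J}Z,
\]
as one sees by averaging over the Weyl conjugations of $R_J$. It follows that $W\omega W\le WXW\le2^{mr}d^{2k}\,\one_R\otimes\sigma'$ for some state $\sigma'$ on $B$. Hence
\[
\omega'\le\kappa\,2^{mr}\,\one_R\otimes\sigma',\qquad\kappa=4\,(3d)^{2k}/\eta^2.
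\]
The quantity $I_c(\omega')$ is at most the relative entropy of $\omega'$ with respect to $\one_R\otimes\sigma'$. Operator monotonicity of the logarithm therefore gives $I_c(\omega')\le m(c-3\delta)+\log\kappa$. This contradicts \eqref{eq:lower} once $m\delta>\log\kappa$.
\end{proof}

The rest is standard one-shot coding, for which we recall two facts. Let $\psi$ be a pure state on $RBE$ with marginal $\tau$ on $RB$. The smooth max-entropy $H_{\max}^\zeta(R|B)$ is the minimum of
\[
\max_\sigma\log\big\|\sqrt{\tilde\tau}\sqrt{\one\otimes\sigma}\big\|_1^2
\]
over subnormalized states $\tilde\tau$ within purified distance $\zeta$ of $\tau$. The first fact is the duality $H_{\min}^\zeta(R|E)=-H_{\max}^\zeta(R|B)$ with the smooth min-entropy \citep{TCR}. The second is the decoupling theorem of \citet{DBWR}, applied to a rescaled projection. It says that for a Haar-distributed projection $\Pi$ of rank $K$ on $R$, the expectation of
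\begin{equation}\label{eq:decouple}
\Big\|\frac{\dim R}{K}\,\Pi\psi_{RE}\Pi-\frac\Pi K\otimes\psi_E\Big\|_1
\end{equation}
is at most $\big(K\,2^{-H_{\min}^\zeta(R|E)}\big)^{1/2}+12\zeta$.

\begin{proof}[Proof of Lemma~\ref{L:coding}]
We may assume that $\varepsilon<1$. Set $\zeta=\varepsilon/24$ and $\eta=\zeta^2/2$, and take $T$ from Lemma~\ref{L:filter}. The operator $\tilde\tau=\sqrt T\tau\sqrt T$ satisfies $\|\sqrt{\tilde\tau}\sqrt\tau\|_1\ge\tr[\sqrt T\tau]\ge1-\eta$, so its purified distance from $\tau$ is at most $\zeta$. For every state $\sigma$, the Cauchy--Schwarz inequality gives
\[
\big\|\sqrt{\tilde\tau}\sqrt{\one\otimes\sigma}\big\|_1^2=\big\|\sqrt\tau\sqrt T\sqrt{\one\otimes\sigma}\big\|_1^2\le\tr[T(\one\otimes\sigma)]\le2^{-mr}.
\]
Therefore $H_{\min}^\zeta(R|E)\ge mr$. With $K=\lfloor2^{m(c-4\delta)}\rfloor\le d^m$, some projection $\Pi$ makes \eqref{eq:decouple} at most $2^{-m\delta/2}+\varepsilon/2$, which is at most $\varepsilon$ for large $m$.

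Since $\tau$ is the Choi state of $\Lambda$, the state $(d^m/K)\Pi\psi\Pi$ is normalized. It purifies the Choi state of the restriction of $\Lambda$ to the range of the transpose of $\Pi$. Encode isometrically into that range. By Uhlmann's theorem, the bound on \eqref{eq:decouple} provides a decoder with entanglement fidelity at least $(1-\varepsilon/2)^2\ge1-\varepsilon$. All the requirements on $m$ involved only $d$, $M$, $\delta$ and $\varepsilon$.
\end{proof}

\end{document}
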